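\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fk}{\mathfrak{k}}
\numberwithin{equation}{section}

\title{Jordan rigidity beyond full matrix algebras}
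\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\JJ$ be a unital Jordan algebra over $\ZZ[1/2]$ with an idempotent whose Peirce $\frac12$-space generates $\JJ$ as an ideal. We show that $\JJ$ is rigid: for every product-preserving map $\phi$ from $\JJ$ to any Jordan ring, $\phi-\phi(0)$ is additive. Gogi\'c, Kazalicki and Toma\v{s}evi\'c proved this for $M_n(\FF)^+$, where $\FF$ is a field and $n\ge2$, and for $2$-torsion-free codomains. Our theorem has no torsion hypothesis. It covers matrices over arbitrary rings containing $1/2$, all simple unital Jordan algebras with a nontrivial idempotent, and all von Neumann algebras without an abelian summand. We also answer their question about other simple algebras: a finite-dimensional simple Jordan algebra over any field of characteristic different from $2$ is rigid if and only if it has zero divisors.
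\end{abstract}

\maketitle

\section{Introduction}

A \emph{Jordan ring} is a commutative, possibly nonassociative ring $(\JJ,\circ)$ in which the operators $L_x:y\mapsto x\circ y$ satisfy
\[
L_xL_{x^2}=L_{x^2}L_x,\qquad x\in\JJ.
\]
If multiplication by $2$ is bijective on $\JJ$, we call $\JJ$ a \emph{Jordan algebra}. An associative $\ZZ[1/2]$-algebra $\cR$ becomes a Jordan algebra $\cR^+$ under $x\circ y:=\frac12(xy+yx)$, and the fixed points of an involution $*$ of $\cR$ form a subalgebra $H(\cR,*)$. A map $\phi:\JJ\to\cK$ of Jordan rings is \emph{Jordan multiplicative} if
\[
\phi(x\circ y)=\phi(x)\circ\phi(y),\qquad x,y\in\JJ,
\]
and it is a \emph{Jordan ring homomorphism} if it is also additive.

The question of when multiplicativity implies additivity has mostly been studied for bijections. The model result is Martindale's theorem on associative rings with suitable idempotents \cite{Martindale}. For the Jordan product, bijections were treated by Hakeda and Sait\^o on operator algebras \cite{Hakeda,HakedaSaito}, by Moln\'ar and Lu on standard operator algebras \cite{Molnar,Lu}, and by Ji on Jordan algebras with an idempotent \cite{Ji}.

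Much less is known for arbitrary maps. Let $\FF$ be a field of characteristic different from $2$, and let $n\ge2$. Gogi\'c and Toma\v{s}evi\'c classified the Jordan multiplicative self-maps of $M_n(\FF)^+$ \cite{GT}. With Kazalicki, they then proved that $\phi-\phi(0)$ is additive for every Jordan multiplicative map $\phi$ from $M_n(\FF)^+$ to a $2$-torsion-free Jordan ring \cite[Theorem~1.1]{GKT}. To our knowledge this is the strongest earlier result of its kind. Its proof depends on the fact that every linear operator on $M_n(\FF)$ is a product of operators $L_A$ \cite{GKTsemigroup}. The closing remark of \cite{GKT} asks what happens for other finite-dimensional simple Jordan algebras.

Adapting the terminology of \cite{GKT}, we call $\JJ$ \emph{rigid} if $\phi-\phi(0)$ is additive for every Jordan multiplicative map $\phi$ from $\JJ$ to any Jordan ring, with or without torsion. We call an idempotent $e\in\JJ$ \emph{bifull} if the Peirce space
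\[
\JJ_{1/2}(e):=\{x\in\JJ:e\circ x=\tfrac12x\}
\]
generates $\JJ$ as an ideal.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\JJ$ be a unital Jordan algebra with a bifull idempotent. Then $\JJ$ is rigid. More precisely, for any Jordan ring $\cK$, the Jordan multiplicative maps $\JJ\to\cK$ are exactly the maps
\[
x\mapsto p+\psi(x),
\]
where $p\in\cK$ is an idempotent and $\psi:\JJ\to\cK$ is a Jordan ring homomorphism with $p\circ\psi(\JJ)=0$. If $\JJ$ is simple, each such map is constant or injective.
\end{theorem}

The algebra $\JJ$ need not be finite-dimensional, simple, special, or defined over a field.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every simple unital Jordan algebra with an idempotent $e\ne0,1$ is rigid.
\item Let $\cR$ be a unital associative $\ZZ[1/2]$-algebra with an idempotent $e$ such that $\cR e\cR=\cR=\cR(1-e)\cR$. Then $\cR^+$ is rigid, and so is $H(\cR,*)$ for every involution fixing $e$. In particular, $M_n(\cA)^+$ is rigid for every unital associative $\ZZ[1/2]$-algebra $\cA$ and every $n\ge2$.
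\item For a von Neumann algebra $\cM$, each of $\cM^+$ and $H(\cM,*)$ is rigid if and only if $\cM$ has no nonzero abelian direct summand.
\end{enumerate}
\end{corollary}

Taking $\cA=\FF$ in (b) gives \cite[Theorem~1.1]{GKT} with its torsion hypothesis removed.

Some condition on $\JJ$ is needed. A \emph{zero divisor} is a nonzero element $x$ such that $x\circ y=0$ for some $y\ne0$. If a Jordan algebra $\JJ$ has a nonzero quotient $\JJ/\mathcal I$ without zero divisors, then
\begin{equation}\label{eq:indicator}
\chi:\JJ\to\ZZ,\qquad
\chi(x):=\begin{cases}0,&x\in\mathcal I,\\1,&x\notin\mathcal I,\end{cases}
\end{equation}
is Jordan multiplicative and vanishes at $0$. It is not additive, because $\chi(2x)=\chi(x)$. (For $\JJ=\FF$ this example appears in \cite{GKT}.) Thus the upper triangular $2\times2$ matrices over $\FF$ are not rigid, although they have a nonzero Peirce $\frac12$-space.

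We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. From \cite{GKT,GKTsemigroup} we take two devices: subtracting $\phi(0)$, and moving relations by means of $\phi L_a=L_{\phi(a)}\phi$. The semigroup theorem of \cite{GKTsemigroup} is not used. Instead, the element $2e-1$ and its image define $\ZZ/2$-gradings of the domain and the codomain. Comparing homogeneous components shows that, on the even part, $\phi$ is affine in the direction of each product $y\circ z$ of odd elements. The symmetry $y\circ z=z\circ y$ then forces the mixed second differences of $\phi$ to vanish too. A separate computation modulo $2$ disposes of torsion.

Section~\ref{sec:simple} treats finite-dimensional Jordan division algebras, which have no nontrivial idempotents but may have zero divisors. There we show that \eqref{eq:indicator} is the only obstruction, and obtain a complete answer to the question in \cite{GKT}.

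\begin{theorem}\label{thm:simple}
A finite-dimensional simple Jordan algebra over a field of characteristic different from $2$ is rigid if and only if it has zero divisors.
\end{theorem}

For example, $\cA^+$ is rigid for every quaternion algebra $\cA$, but not for a central division algebra $\cA$ of odd degree. An Albert algebra is rigid exactly when it is not a division algebra.

\section{Preliminaries}\label{sec:prelim}

Our references for Jordan algebras are \cite{Jacobson,McCrimmon}. An element $c$ of a Jordan ring is \emph{central} if $L_c$ commutes with every $L_x$; we then write $cx$ for $c\circ x$. A unital Jordan ring is an algebra over its center. In a Jordan algebra, the operators $L_a$ with $a$ a polynomial in a fixed element commute with one another. The Jordan identity survives scalar extension and linearizes to
\begin{equation}\label{eq:linearized}
L_{(a\circ b)\circ c}+L_aL_cL_b+L_bL_cL_a
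=L_{a\circ b}L_c+L_{b\circ c}L_a+L_{c\circ a}L_b.
\end{equation}
For an idempotent $e$, a Jordan algebra is the direct sum of the eigenspaces $\JJ_\lambda=\JJ_\lambda(e)$ of $L_e$, $\lambda\in\{1,\frac12,0\}$. The spaces $\JJ_1$ and $\JJ_0$ are subalgebras, and
\begin{equation}\label{eq:peirce}
\JJ_1\circ\JJ_0=0,\qquad
(\JJ_1+\JJ_0)\circ\JJ_{1/2}\subseteq\JJ_{1/2},\qquad
\JJ_{1/2}\circ\JJ_{1/2}\subseteq\JJ_1+\JJ_0;
\end{equation}
see \cite[Part~II, Chapter~8]{McCrimmon}.

Let $\JJ$ be a unital Jordan algebra. We call $s\in\JJ$ a \emph{grading element} if $\sigma:=s^2$ is an invertible element of the center. In that case we put
\[
P:=\sigma^{-1}L_s^2,\qquad \JJ_+:=\im P,\qquad \JJ_-:=\ker L_s.
\]

\begin{lemma}\label{lem:grading}
We have $\JJ=\JJ_+\oplus\JJ_-$, and $P$ is the projection onto $\JJ_+$ along $\JJ_-$. Moreover,
\[
\JJ_+\circ\JJ_+\subseteq\JJ_+,\qquad
\JJ_+\circ\JJ_-\subseteq\JJ_-,\qquad
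\JJ_-\circ\JJ_-\subseteq\JJ_+.
\]
The subalgebra $\JJ_+$ contains $1$, and $s$ is an invertible element of its center.
\end{lemma}

\begin{proof}
Extend scalars from the center $Z$ to $Z[t]/(t^2-\sigma)$. The resulting algebra contains $\JJ$, and $e:=\frac12(1+t^{-1}s)$ is an idempotent in it. The operator $L_s$ acts on the Peirce $1$-, $\frac12$- and $0$-spaces of $e$ as $t$, $0$ and $-t$, respectively. All assertions therefore hold in the extension by \eqref{eq:peirce}. They descend to $\JJ$ because $P$ preserves $\JJ$.
\end{proof}

Let $Q\subseteq\JJ_+$ be the additive span of the products $y\circ z$ with $y,z\in\JJ_-$. We say that the grading element $s$ is \emph{full} if
\begin{equation}\label{eq:full}
\JJ_+=Q+s\circ Q.
\end{equation}

\begin{lemma}\label{lem:full}
If $e$ is a bifull idempotent, then $s:=2e-1$ is a full grading element.
\end{lemma}

\begin{proof}
Here $s^2=1$ and $\JJ_-=\JJ_{1/2}(e)$. Let $a\in\JJ_+$ and $y,z\in\JJ_-$. Evaluating \eqref{eq:linearized} for the triple $(a,s,y)$ at $z$ gives
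\[
(a\circ s)\circ(y\circ z)=((a\circ s)\circ y)\circ z+s\circ((a\circ z)\circ y).
\]
Since $\JJ_+\circ s=\JJ_+$, it follows that $\JJ_+\circ Q\subseteq Q+s\circ Q$. As $s$ is central in $\JJ_+$ and $s^2=1$, the same inclusion holds for $\JJ_+\circ(s\circ Q)$. Hence $\JJ_-+Q+s\circ Q$ is an ideal. It contains $\JJ_{1/2}(e)$, so it equals $\JJ$.
\end{proof}

A Jordan multiplicative map $\phi:\JJ\to\cK$ will be called \emph{reduced} if $\phi(0)=0$ and $\phi(\JJ)$ spans $\cK$ additively. In this case biadditivity shows that $\cK$ has unit $\phi(1)$ and that $\phi$ sends central elements to central elements.

\begin{remark}\label{rem:reduction}
It suffices to test rigidity on reduced maps. Indeed, let $\phi:\JJ\to\cK$ be Jordan multiplicative, and put $p:=\phi(0)$ and $\psi:=\phi-p$. Then $p\circ\phi(x)=p$ for all $x$. Hence $p^2=p$, $p\circ\psi(x)=0$, and
\[
\psi(x)\circ\psi(y)=\phi(x\circ y)-p-p+p=\psi(x\circ y).
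\]
The additive span of $\psi(\JJ)$ is therefore a subring, and $\psi$ is a reduced map into it.
\end{remark}

Finally, we need two elementary facts about finite differences. For a map $f:G\to G'$ of abelian groups and $u\in G$, let $\Delta_uf(x):=f(x+u)-f(x)$. The operators $\Delta_u$ commute, and
\begin{equation}\label{eq:delta}
\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v.
\end{equation}
The elements $u$ with $\Delta_uf=0$, the \emph{periods} of $f$, form a subgroup. Part (b) below is the classical braid lemma.

\begin{lemma}\label{lem:differences}
Suppose that $G'$ is $2$-torsion-free.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Delta_u^2f=\Delta_v^2f=\Delta_{u+v}^2f=0$, then $\Delta_u\Delta_vf=0$.
\item Let $B:G^3\to G'$ be additive in each variable, with $B(x,y,z)=B(y,x,z)$ and $B(x,y,y)=0$ for all $x,y,z$. Then $B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Squaring \eqref{eq:delta} gives $\Delta_{u+v}^2f=2\Delta_u\Delta_vf$.

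(b) The transposition $(12)$ of the variables fixes $B$, while $(23)$ changes its sign. Their product has order three, so $B=(-1)^3B$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first show that the codomain of a reduced map is automatically a Jordan algebra. Next we prove additivity on $\JJ_+$, which is the main step. Both statements are proved for an arbitrary full grading element, since Section~\ref{sec:simple} needs this generality. The idempotent is used only at the end, to handle $\JJ_-$.

In the next two propositions, $\JJ$ is a unital Jordan algebra with a full grading element $s$, and $\phi:\JJ\to\cK$ is a reduced map into a Jordan ring. Put $S:=\phi(s)$. Then $S^2=\phi(\sigma)$ is central, with central inverse $\phi(\sigma^{-1})$. The additive operator $\widehat P:=\phi(\sigma^{-1})L_S^2$ on $\cK$ satisfies
\begin{equation}\label{eq:intertwine}
\widehat P\phi(x)=\phi(Px),\qquad x\in\JJ.
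\end{equation}

\begin{proposition}\label{prop:two}
Multiplication by $2$ is bijective on $\cK$.
\end{proposition}

\begin{proof}
It is enough to show that $\cK=2\cK$. For then $1=2k_0$ for some $k_0\in\cK$, and $2k=0$ implies $k=k_0\circ(2k)=0$. Replacing $\cK$ by $\cK/2\cK$, we thus assume that $2\cK=0$ and prove that $\phi(1)=0$.

For $a\in\cK$ we now have $(a+S)^2=a^2+S^2$. Since $S^2$ is central, the Jordan identity for $a+S$ reduces to $L_SL_{a^2}=L_{a^2}L_S$. Evaluating this at $S$ yields $\widehat Pa^2=a^2$. Take $a=\phi(1+z)$ with $z\in\JJ_-$, and put $h:=1+z^2\in\JJ_+$. By \eqref{eq:intertwine},
\[
\phi(h+2z)=\phi(h).
\]
Multiply this equality by $\phi(d+y)$, where $d\in\JJ_+$ and $y\in\JJ_-$, and apply $\widehat P$. The result is
\begin{equation}\label{eq:char2}
\phi(h\circ d+2z\circ y)=\phi(h\circ d).
\end{equation}
The choice $d=1$, $y=-z/2$ shows that $\phi(h)=\phi(1)$ is the unit of $\cK$. Now replace $y$ in \eqref{eq:char2} by $\frac12h\circ y$. The Jordan identity gives $z\circ(h\circ y)=h\circ(z\circ y)$, so
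\[
\phi(d+z\circ y)=\phi(h\circ(d+z\circ y))=\phi(h\circ d)=\phi(d).
\]
Hence every $q\in Q$ is a period of $\phi|_{\JJ_+}$. Multiplying $\phi(d+q)=\phi(d)$ by $S$ and using $s\circ\JJ_+=\JJ_+$, we see that $s\circ q$ is a period as well. By \eqref{eq:full}, $\phi$ is constant on $\JJ_+$. Thus $\phi(1)=\phi(0)=0$.
\end{proof}

So $\cK$ is a unital Jordan algebra with grading element $S$, and Lemma~\ref{lem:grading} gives $\cK=\cK_+\oplus\cK_-$. Write $f:=\phi|_{\JJ_+}$. By \eqref{eq:intertwine}, for $d\in\JJ_+$ and $y\in\JJ_-$ we have
\[
\phi(d+y)=f(d)+\theta(d,y),\qquad f(d)\in\cK_+,\quad\theta(d,y)\in\cK_-,
\]
where $\theta(d,0)=0$. Comparing the two components of $\phi((d+y)\circ(d'+z))=\phi(d+y)\circ\phi(d'+z)$, we obtain
\begin{align}
\Delta_{y\circ z}f(d\circ d')&=\theta(d,y)\circ\theta(d',z),\label{eq:even}\\
\theta(d\circ d'+y\circ z,\;d\circ z+d'\circ y)&=f(d)\circ\theta(d',z)+f(d')\circ\theta(d,y)\label{eq:odd}
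\end{align}
for all $d,d'\in\JJ_+$ and $y,z\in\JJ_-$.

\begin{proposition}\label{prop:even}
The map $\phi$ is additive on $\JJ_+$.
\end{proposition}

\begin{proof}
The letters $w,y,y',z,z'$ denote elements of $\JJ_-$.

\emph{Step 1. Differences along $Q$.} Taking $d=d'=1$ and $y=-z$ in \eqref{eq:odd} gives $\theta(1,-z)=-\theta(1,z)$. Then \eqref{eq:even} with $d'=1$ shows that
\[
f(d+y\circ z)+f(d-y\circ z)=2f(d),\qquad d\in\JJ_+.
\]
In other words, $\Delta_{y\circ z}^2f=0$. Since $y\circ z+y'\circ z=(y+y')\circ z$, Lemma~\ref{lem:differences}(a) yields
\[
\Delta_{y\circ z}\Delta_{y'\circ z}f=0.
\]
By \eqref{eq:delta}, the symmetric expression $\Delta_{y\circ z}f$ is therefore additive in $y$, and hence also in $z$. For fixed $y'$ and $d$, Lemma~\ref{lem:differences}(b) now applies to
\[
B(y,z,z'):=\Delta_{y\circ z}\Delta_{y'\circ z'}f(d)
\]
and gives $B=0$. Because periods form a subgroup, we conclude that
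\begin{equation}\label{eq:QQ}
\Delta_q\Delta_{q'}f=0,\qquad q,q'\in Q.
\end{equation}

\emph{Step 2. Differences along $s\circ Q$.} By multiplicativity,
\[
S\circ\Delta_q\Delta_{q'}f(d)=\Delta_{s\circ q}\Delta_{s\circ q'}f(s\circ d).
\]
As $s\circ\JJ_+=\JJ_+$, it follows that
\begin{equation}\label{eq:sQsQ}
\Delta_{s\circ q}\Delta_{s\circ q'}f=0,\qquad q,q'\in Q.
\end{equation}

\emph{Step 3. Mixed differences.} For $q,q'\in Q$, put $C(q,q'):=\Delta_q\Delta_{s\circ q'}f$. By \eqref{eq:QQ} and \eqref{eq:sQsQ}, every element of $Q$ and of $s\circ Q$ is a period of this function, so it is constant by \eqref{eq:full}. The same two identities and \eqref{eq:delta} show that $C$ is additive in $q$ and in $q'$.

Take $d=1$ and $d'=s$ in \eqref{eq:odd}. Since $s\circ y=0$ and $S\circ\cK_-=0$, we get
\[
\theta(s+y\circ z,z)=\theta(s,z).
\]
Multiplying by $\theta(s,w)$ and applying \eqref{eq:even} to both sides gives
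\[
\Delta_{z\circ w}f\bigl(\sigma+s\circ(y\circ z)\bigr)=\Delta_{z\circ w}f(\sigma).
\]
This says that $C(w\circ z,y\circ z)=0$. For fixed $y$, Lemma~\ref{lem:differences}(b) applies to $(w,z,z')\mapsto C(w\circ z,y\circ z')$. Hence $C=0$.

The three steps and \eqref{eq:full} show that $\Delta_u\Delta_vf=0$ for all $u,v\in\JJ_+$. Evaluating at $0$ gives $f(u+v)=f(u)+f(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e$ be a bifull idempotent and let $\phi:\JJ\to\cK$ be reduced. By Lemma~\ref{lem:full}, the preceding results apply to $s:=2e-1$. Put $g:=\phi(e)$, an idempotent of $\cK$. Since $1,e\in\JJ_+$, Proposition~\ref{prop:even} gives
\[
\phi(1-e)=1-g,\qquad S=2g-1,\qquad\phi(4)=4.
\]
The operator $4L_eL_{1-e}$ is the projection onto $\JJ_{1/2}(e)=\JJ_-$ along $\JJ_+$. Likewise, $4L_gL_{1-g}$ is the projection onto $\cK_-$ along $\cK_+$. Therefore
\[
\theta(d,y)=4L_gL_{1-g}\,\phi(d+y)=\phi\bigl(4L_eL_{1-e}(d+y)\bigr)=\phi(y),
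\]
that is, $\phi(d+y)=\phi(d)+\phi(y)$ for $d\in\JJ_+$ and $y\in\JJ_-$. With $d=d'=1$, equation \eqref{eq:odd} now reads $\phi(y+z)=\phi(y)+\phi(z)$. Together with Proposition~\ref{prop:even}, this proves that $\phi$ is additive.

By Remark~\ref{rem:reduction}, $\JJ$ is rigid and every Jordan multiplicative map has the form $p+\psi$ described in the theorem. Expanding $(p+\psi(x))\circ(p+\psi(y))$ gives the converse. The last assertion holds because $\ker\psi$ is an ideal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) If $\JJ_{1/2}(e)$ were zero, then $\JJ_1(e)$ would be a nonzero proper ideal by \eqref{eq:peirce}. So $\JJ_{1/2}(e)\ne0$, and $e$ is bifull by simplicity.

(b) Write $e=\sum_iy_iz_i$ with $y_i\in e\cR(1-e)$ and $z_i\in(1-e)\cR e$. These elements lie in the Peirce $\frac12$-space of $e$, and
\[
e=2\sum_ie\circ(y_i\circ z_i).
\]
If $e^*=e$, we also have
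\[
e=\sum_ie\circ\bigl((y_i+y_i^*)\circ(z_i+z_i^*)\bigr).
\]
Thus, both in $\cR^+$ and in $H(\cR,*)$, the ideal generated by the Peirce $\frac12$-space contains $e$. By symmetry it contains $1-e$, so $e$ is bifull. For $M_n(\cA)$, take the matrix unit $e=E_{11}$.

(c) A nonzero abelian summand has a character. This maps $\cM^+$ onto $\mathbb C$ and $H(\cM,*)$ onto $\mathbb R$, so \eqref{eq:indicator} shows that neither algebra is rigid.

Suppose that there is no such summand. Choose a maximal family of pairs $(e_i,e_i')$ of equivalent nonzero projections, all of these projections being mutually orthogonal. Then $e:=\sum e_i$ and $e':=\sum e_i'$ are equivalent. The projection $r:=1-e-e'$ is abelian, since a nonabelian von Neumann algebra contains two nonzero orthogonal equivalent projections. The complement of the central support of $e$ lies under $r$, so it is zero. An abelian projection is subequivalent to every projection with central support $1$ \cite[Section~6.4]{KR}. Hence $e',r\in\cM e\cM$, while $e\in\cM e'\cM\subseteq\cM(1-e)\cM$. Now (b) applies.
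\end{proof}

\begin{remark}
Every associative ring $\mathcal B$, in any characteristic, is a Jordan ring under $ab+ba$. For a $\ZZ[1/2]$-algebra $\cR$, the map $x\mapsto2x$ identifies this Jordan ring with $\cR^+$. So if $\cR$ is as in Corollary~\ref{cor:examples}(b) and $\phi:\cR\to\mathcal B$ satisfies
\[
\phi(xy+yx)=\phi(x)\phi(y)+\phi(y)\phi(x),\qquad x,y\in\cR,
\]
then $\phi-\phi(0)$ is additive.
\end{remark}

\section{Finite-dimensional simple algebras}\label{sec:simple}

We now turn to Theorem~\ref{thm:simple}. For a vector space $V$ over a field $\EE$ with a symmetric bilinear form $\langle\cdot,\cdot\rangle$, the \emph{spin factor} $\EE\oplus V$ is the unital Jordan algebra in which $u\circ v=\langle u,v\rangle$ for $u,v\in V$. We use the following classical results; see \cite[Chapters~I, V and~VI]{Jacobson} and \cite[\S37]{KMRT}. All fields have characteristic different from $2$.

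\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} (Shirshov--Cohn) A unital Jordan algebra over a field that is generated by $1$ and two further elements is a unital subalgebra of $\mathcal B^+$ for some associative algebra $\mathcal B$.
\item\label{F2} A finite-dimensional simple Jordan algebra is unital, and its center $\FF$ is a field. If it has no idempotent other than $0$ and $1$, it is a \emph{division algebra}: for every $a\ne0$, the subalgebra $\FF[a]$ is a field and $U_a:=2L_a^2-L_{a^2}$ is bijective. Moreover, $U_aL_{a^{-1}}=L_a$.
\item\label{F3} A finite-dimensional simple Jordan algebra with center $\FF$ is $\FF$ itself, a spin factor of a nondegenerate form of dimension at least $2$, an Albert algebra, or an algebra $H(\cA,*)$. In the last case $\cA$ is a finite-dimensional separable associative $\FF$-algebra and $*$ is an $\FF$-linear involution. The reduced trace $\tr:\cA\to\FF$ satisfies $\tr(ab)=\tr(ba)$ and $\tr(a^*)=\tr(a)$, and the form $\tr(ab)$ is nondegenerate.
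\item\label{F4} The minimal polynomial of an element of an Albert algebra has the same irreducible factors as its generic minimal polynomial, which is cubic.
\end{enumerate}

We begin with spin factors, and then show that every zero divisor of a division algebra lies in one.

\begin{lemma}\label{lem:spin}
The spin factor $\JJ=\EE\oplus V$ of an anisotropic form with $\dim V\ge2$ is rigid.
\end{lemma}

\begin{proof}
Let $\phi$ be a reduced map on $\JJ$. Each nonzero $v\in V$ is a grading element, with $\JJ_+=\EE+\EE v$ and $\JJ_-=v^\perp\ne0$. Here $Q=\EE$, so $v$ is full. By Proposition~\ref{prop:even}, $\phi$ is additive on each plane $\EE+\EE v$. For $u,v\in V$, apply $\phi$ to $(1+u)\circ(1+v)=(1+u\circ v)+(u+v)$. This gives
\[
(1+\phi(u))\circ(1+\phi(v))=1+\phi(u\circ v)+\phi(u+v).
\]
Hence $\phi(u+v)=\phi(u)+\phi(v)$, and $\phi$ is additive.
\end{proof}

\begin{lemma}\label{lem:plane}
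Let $\JJ$ be a finite-dimensional Jordan division algebra over $\FF$, and let $x,y\in\JJ$ be nonzero with $x\circ y=0$. Then $\EE:=\FF[x^2,y^2]$ is a field, and
\[
\JJ(x,y):=\EE\oplus\EE x\oplus\EE y
\]
is a subalgebra of $\JJ$. It is the spin factor of an anisotropic binary form over $\EE$. Moreover, $\FF$ is infinite and $[\FF[x]:\FF]$ is even.
\end{lemma}

\begin{proof}
By \ref{F1}, we may compute in an associative algebra, where $xy=-yx$. There $x^2$ and $y^2$ commute with $x$ and $y$. So $\EE$ is commutative and associative, and it is a field by \ref{F2}. The sum is direct because conjugations by $x$ and $y$ act on its three summands with different pairs of signs. For $\alpha,\beta\in\EE$ we have $(\alpha x+\beta y)^2=\alpha^2x^2+\beta^2y^2\in\EE$. Thus $\JJ(x,y)$ is a spin factor, and its form is anisotropic because $\JJ$ has no nonzero nilpotents.

If $\FF$ were finite, this binary form would represent $1$. A vector $v$ with $v^2=1$ would then give a nontrivial idempotent $\frac12(1+v)$, which is impossible. Finally, $x\notin\EE$, so $\FF[x]$ has degree $2$ over $\FF[x^2]$.
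\end{proof}

The next lemma shows that one zero divisor produces many. Its proof uses the familiar Cayley transform argument from theorems of Cartan--Brauer--Hua type.

\begin{lemma}\label{lem:span}
Let $\JJ=H(\cA,*)$ be as in \ref{F3}, and suppose that $\JJ$ is a division algebra with zero divisors. Let $\cZ$ be the linear span of the zero divisors, and put $\cT:=\{a\in\JJ:\tr a=0\}$. Then $\cT\subseteq\cZ$, and $\JJ$ is spanned by $\cZ$ and $\cZ\circ\cZ$.
\end{lemma}

\begin{proof}
Let $\fk:=\{k\in\cA:k^*=-k\}$. The decomposition $\cA=\JJ\oplus\fk$ is orthogonal for the trace form, so this form is nondegenerate on both summands. We write $[a,b]:=ab-ba$.

Let $k\in\fk$ and $z\in\cZ$. For all but finitely many $t\in\FF$, the element $g_t:=(1+tk)(1-tk)^{-1}$ is defined and satisfies $g_t^*g_t=1$. Conjugation by $g_t$ is then an automorphism of $\JJ$, so $g_tzg_t^{-1}\in\cZ$. This is a rational function of $t$, and $\FF$ is infinite by Lemma~\ref{lem:plane}. Its derivative at $0$, which is $2[k,z]$, therefore lies in $\cZ$. Thus $[\fk,\cZ]\subseteq\cZ$.

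Put $\mathcal C:=\{c\in\JJ:[c,\cZ]=0\}$. The Jacobi identity gives $[\fk,\mathcal C]\subseteq\mathcal C$. We claim that $\mathcal C=\FF$. Fix nonzero $x,y\in\JJ$ with $xy=-yx$; both lie in $\cZ$ and are invertible in $\cA$. Let $c\in\mathcal C$, $k\in\fk$, and $c':=[k,c]\in\mathcal C$. Since $xk+kx\in\fk$, we have
\[
2xc'=[xk+kx,c]\in\mathcal C.
\]
So $xc'$ commutes with $y$. It also anticommutes with $y$, because $x$ does and $c'$ commutes with $y$. Hence $xc'y=0$, and $c'=0$. This shows that $[\fk,c]=0$. For $a\in\JJ$, the element $[a,c]\in\fk$ now satisfies $\tr([a,c]k)=\tr(a[c,k])=0$ for all $k\in\fk$, so it is zero. Thus $c$ is central in $\cA$, hence in $\JJ$, and the claim follows.

Let $c\in\JJ$ be orthogonal to $\cZ$. For $z\in\cZ$ and $k\in\fk$ we have $\tr(k[z,c])=\tr([k,z]c)=0$. Since $[z,c]\in\fk$, it follows that $[z,c]=0$. So $\cZ^\perp\subseteq\mathcal C=\FF$, which means that $\cZ\supseteq\FF^\perp=\cT$.

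Finally, $\dim\JJ\ge3$ by Lemma~\ref{lem:plane}, so the hyperplane $\cT$ is not totally isotropic. Hence $\cT\circ\cT\not\subseteq\cT$, and the last assertion follows.
\end{proof}

\begin{proposition}\label{prop:division}
Every algebra $\JJ$ as in Lemma~\ref{lem:span} is rigid.
\end{proposition}

\begin{proof}
Let $\phi:\JJ\to\cK$ be reduced. By Lemmas~\ref{lem:spin} and~\ref{lem:plane}, $\FF$ is infinite and $\phi$ is additive on each subalgebra $\JJ(x,y)$, in particular on $\FF$. As $\phi(\FF)$ is central, the rule $\lambda k:=\phi(\lambda)\circ k$ makes $\cK$ a Jordan algebra over $\FF$. We have
\begin{equation}\label{eq:homogeneous}
\phi(\lambda a)=\lambda\phi(a),\qquad\lambda\in\FF,\ a\in\JJ,
\end{equation}
and $\phi$ is $\FF$-linear on each $\JJ(x,y)$.

For $u\in\JJ$, let $N_u$ be the subspace of $\cK$ spanned by the elements
\[
\phi(w+\lambda u)-\phi(w)-\lambda\bigl(\phi(w+u)-\phi(w)\bigr),\qquad w\in\JJ,\ \lambda\in\FF.
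\]
It measures the failure of $\phi$ to be affine in the direction $u$. By multiplicativity,
\begin{equation}\label{eq:transport}
\phi(a)\circ N_u=N_{a\circ u}\qquad\text{whenever $L_a$ is bijective.}
\end{equation}
Put
\[
W:=\{k\in\cK:\phi(x)\circ k=0\text{ for every zero divisor }x\in\JJ\}.
\]
In Steps 1 and 2, $x$ is an arbitrary zero divisor and $X:=\phi(x)$.

\emph{Step 1. We have $X\circ N_x=0$.} Choose $y\ne0$ with $x\circ y=0$, and let $y'\in\EE y$ satisfy $y'\circ y=x^2$. Then $y'\circ x=0$, and
\[
(x-\lambda y')\circ(\lambda x+y)=0,\qquad\lambda\in\FF.
\]
Observe that $a\circ u=0$ implies $\phi(a)\circ\phi(w+u)=\phi(a)\circ\phi(w)$ for all $w$. Using this three times, together with linearity on $\JJ(x,y)$, we obtain
\begin{align*}
0&=\bigl(X-\lambda\phi(y')\bigr)\circ\bigl(\phi(w+\lambda x+y)-\phi(w)\bigr)\\
&=X\circ\bigl(\phi(w+\lambda x)-\phi(w)\bigr)-\lambda\,\phi(y')\circ\bigl(\phi(w+y)-\phi(w)\bigr).
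\end{align*}
Thus $X\circ(\phi(w+\lambda x)-\phi(w))$ is linear in $\lambda$, as required.

\emph{Step 2. We have $N_1\subseteq W$.} Triangularize the commuting operators $L_x$ and $L_{x^2}$ simultaneously over an algebraic closure of $\FF$. Since $U_x=2L_x^2-L_{x^2}$ is bijective, they have no zero diagonal entry in a common position. We can therefore choose $\lambda\in\FF$ so that, with
\[
b:=\lambda+x,\qquad c:=b\circ x=\lambda x+x^2,
\]
both $L_b$ and $L_c$ are bijective. By \ref{F2}, so is $L_{c^{-1}}$. Then \eqref{eq:transport} gives
\[
N_1=\phi(c^{-1})\circ\bigl(\phi(b)\circ N_x\bigr).
\]
The elements $\phi(b)$ and $\phi(c^{-1})$ lie in $\phi(\FF[x])=\FF[X]$, so their multiplication operators commute with $L_X$. By Step~1, $X\circ N_1=0$.

\emph{Step 3. The map $\phi$ is linear modulo $W$.} Let $D:=\{u\in\JJ:N_u\subseteq W\}$; by Step~2, $1\in D$. Let $u\in D$, let $z$ be a zero divisor, and choose $t\in\FF\setminus\{0\}$ such that $L_{1+tz}$ is bijective. Multiplication by $\phi(1+tz)=1+t\phi(z)$ fixes $W$ pointwise. Hence $u+tz\circ u\in D$ by \eqref{eq:transport}. The span of $D$ thus contains $1$ and is invariant under $L_z$ for all $z\in\cZ$. By Lemma~\ref{lem:span}, $D$ contains a basis $u_1,\dots,u_m$ of $\JJ$.

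The map
\[
\FF^m\to\cK/W,\qquad(\lambda_1,\dots,\lambda_m)\mapsto\phi\Bigl(\sum_i\lambda_iu_i\Bigr)+W,
\]
is affine in each variable separately, so it is a polynomial with coefficients in $\cK/W$. By \eqref{eq:homogeneous} it is homogeneous of degree one. Since $\FF$ is infinite, it is linear.

\emph{Step 4. The map $\phi$ is additive.} Let $N$ be the span of all elements $\phi(u+v)-\phi(u)-\phi(v)$. It is an ideal of $\cK$ by multiplicativity, and $N\subseteq W$ by Step~3.

Let $k\in N$, and let $X=\phi(x)$ for a zero divisor $x$. Then $X\circ k=0$ and $X\circ k^2=0$. Apply \ref{F1} to the subalgebra generated by $1$, $X$ and $k$. In the associative algebra so obtained, $X$ anticommutes with $k$ and hence commutes with $k^2$. Thus $Xk^2=X\circ k^2=0$. But $X$ is invertible in $\FF[X]$, so $k^2=0$. By polarization, $N\circ N=0$.

It follows that $\tau(a):=L_{\phi(a)}|_N$ depends linearly on $a\in\JJ$. The map $\tau$ vanishes on $\cZ$, and hence on $\cT$. Suppose that $N\ne0$. Then $\tau(1)\ne0$, so
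\[
\ker\tau=\cT,\qquad\JJ=\FF\oplus\cT.
\]
For $a,b,c\in\cT$, identity \eqref{eq:linearized} for $\phi(a),\phi(b),\phi(c)$ shows that $\tau((a\circ b)\circ c)=0$. Therefore $\tr((a\circ b)\circ c)=0$ for all $c\in\cT$, that is, $a\circ b\in\cT^\perp=\FF$. So $\JJ$ is a spin factor. Its form is anisotropic, and $\dim\cT\ge2$. Lemma~\ref{lem:spin} now gives $N=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
If $\JJ$ has no zero divisors, then \eqref{eq:indicator} with $\mathcal I=0$ shows that it is not rigid.

Suppose that $\JJ$ has zero divisors, and regard it as an algebra over its center $\FF$. If $\JJ$ has a nontrivial idempotent, Corollary~\ref{cor:examples}(a) applies. Otherwise $\JJ$ is a division algebra by \ref{F2}, and we go through the list in \ref{F3}. Clearly $\JJ\ne\FF$. In an Albert division algebra every element has degree $1$ or $3$ by \ref{F4}, so Lemma~\ref{lem:plane} excludes this case. A spin factor that is a division algebra has an anisotropic form and is rigid by Lemma~\ref{lem:spin}. The algebras $H(\cA,*)$ are covered by Proposition~\ref{prop:division}.
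\end{proof}

For the algebras $\cA^+$, the criterion can be stated in terms of subfields.

\begin{corollary}\label{cor:csa}
Let $\cA$ be a finite-dimensional central simple associative algebra over a field $\FF$ of characteristic different from $2$. Then $\cA^+$ fails to be rigid if and only if $\cA$ is a division algebra having no subfields $\FF\subseteq\EE\subset\EE'$ with $[\EE':\EE]=2$.
\end{corollary}

\begin{proof}
If $\cA$ is not a division algebra, it is a matrix ring of size at least $2$, and Corollary~\ref{cor:examples}(b) applies. Otherwise $\cA^+$ is a Jordan division algebra, and in particular it is simple. A zero divisor $x$ of $\cA^+$ gives the quadratic extension $\FF[x^2]\subset\FF[x]$. Conversely, let $\EE'=\EE[x]$ be quadratic over $\EE$, with $x^2\in\EE$. The Skolem--Noether theorem provides $y$ with $yxy^{-1}=-x$, so $x\circ y=0$. The result follows from Theorem~\ref{thm:simple}.
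\end{proof}

\begin{remark}
Theorem~\ref{thm:simple} does not address algebras that are not simple, or infinite-dimensional algebras without idempotents. We do not know whether the maps \eqref{eq:indicator} are the only obstruction to rigidity for all finite-dimensional unital Jordan algebras. We also do not know whether $\cA^+$ is rigid for every unital $C^*$-algebra $\cA$ without characters.
\end{remark}

\end{document}
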